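\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[A short proof of local uniqueness of vortices]{A short proof of local uniqueness of vortices for 2D steady Euler flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady Euler flows in a bounded planar domain whose stream function solves
\[
-\ep^2\Delta\psi_\ep=\sum_{i=1}^k\mathbf 1_{B_\delta(z_{0,i})}(\psi_\ep-\mu_{\ep,i})_+^\gamma
\]
with prescribed circulations and unknown flux constants $\mu_{\ep,i}$. A theorem of Cao, Yu and Zou states that, for every $\gamma\in(0,\infty)$ and small $\ep$, exactly one such flow concentrates at a given non-degenerate critical point of the Kirchhoff--Routh function. We give a short and self-contained proof. When the rescaled equation is read modulo affine functions, it is a regular perturbation problem. Existence, uniqueness and the asymptotic expansions then follow from a compactness argument and one application of the implicit function theorem, for all $\gamma$ at once.
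\end{abstract}

\maketitle

{\small{\bf Keywords:} Steady Euler flow; Kirchhoff--Routh function; local uniqueness; implicit function theorem.}

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain. The velocity $\mathbf v$ and the pressure $P$ of a steady ideal fluid in $\Omega$ obey the Euler system
\[
\mathbf v\cdot\nabla\mathbf v=-\nabla P,\quad \nabla\cdot\mathbf v=0\quad\text{in }\Omega,\qquad \mathbf v\cdot\mathbf n=0\quad\text{on }\partial\Omega .
\]
One can write $\mathbf v=(\partial_2\psi,-\partial_1\psi)$ with a stream function $\psi$ vanishing on $\partial\Omega$. The vorticity is $\omega=-\Delta\psi$, so that $\psi(x)=\int_\Omega G(x,x')\omega(x')dx'$, where
\[
G(x,x')=N(x-x')-H(x,x'),\qquad N(x)=\frac1{2\pi}\ln\frac1{|x|},
\]
is the Dirichlet Green's function and $H$ is smooth in $\Omega\times\Omega$. The Euler system reduces to $\mathbf v\cdot\nabla\omega=0$, which holds when $\omega$ is locally a function of $\psi$.

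Fix $\gamma\in(0,\infty)$ and put $f(t)=t_+^\gamma$. Fix also distinct points $z_{0,1},\dots,z_{0,k}\in\Omega$, positive numbers $\kappa_1,\dots,\kappa_k$, and $\delta>0$ so small that the discs $B_\delta(z_{0,i})$ have disjoint closures contained in $\Omega$. We are concerned with the problem
\begin{equation}\label{1-1}
\begin{cases}
-\ep^2\Delta\psi_\ep=\sum\limits_{i=1}^k\mathbf 1_{B_\delta(z_{0,i})}f(\psi_\ep-\mu_{\ep,i}),&\text{in }\Omega,\\
\psi_\ep=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
whose unknowns are $\psi_\ep\in H^1_0(\Omega)$ and the flux constants $\mu_{\ep,i}\in\R$. The right hand side lies in every $L^p$ with $p<\infty$, so $\psi_\ep\in C^1(\Omega)$. The vorticity sets are $D_{\ep,i}=\{x\in B_\delta(z_{0,i}):\psi_\ep(x)>\mu_{\ep,i}\}$. As in \cite{CYZ}, we require for $i=1,\dots,k$ that
\begin{itemize}
\item[($\mathbf A$)] $\operatorname{diam}D_{\ep,i}\le R_0\ep$ with $R_0$ independent of $\ep$, and $\sup_{x\in D_{\ep,i}}|x-z_{0,i}|\to0$ as $\ep\to0$;
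\item[($\mathbf B$)] $\ep^{-2}\int_{B_\delta(z_{0,i})}f(\psi_\ep-\mu_{\ep,i})dx=\kappa_i$.
\end{itemize}

Flows of this kind regularize point vortices. They have been constructed by maximizing an energy over a class of vorticities \cite{T,CWZ}, and by solving the semilinear equation for the stream function \cite{SV,CLW,CPY}. Local uniqueness shows that such constructions agree, and it provides the isolated maximizers needed in Burton's stability criterion \cite{Bu}. It was proved for vortex patches by Cao, Guo, Peng and Yan \cite{CGPY}, and for \eqref{1-1} by Cao, Yu and Zou \cite{CYZ}, who also applied it to nonlinear stability.

The possible locations of the vortices are governed by the Kirchhoff--Routh function
\[
\mathcal W_k(x_1,\dots,x_k)=-\sum_{i\ne j}\kappa_i\kappa_jG(x_i,x_j)+\sum_{i=1}^k\kappa_i^2H(x_i,x_i).
\]
The following necessary condition is \cite[Theorem 1.2]{CYZ}; see also \cite{WZ}. We obtain it along the way.

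\begin{theorem}\label{thm1}
If \eqref{1-1} has solutions satisfying $(\mathbf A)$ and $(\mathbf B)$ along a sequence $\ep\to0^+$, then $\mathbf z_0=(z_{0,1},\dots,z_{0,k})$ is a critical point of $\mathcal W_k$.
\end{theorem}

For $\gamma\neq1$, let $\phi_\gamma$ be the positive radial solution of $-\Delta\phi_\gamma=\phi_\gamma^\gamma$ in $B_1(0)$ with zero boundary values. Let $\tau$ be the radius of the disc whose first Dirichlet eigenvalue is $1$. Set
\begin{equation}\label{1-2}
\rho_i=\left(\frac{2\pi|\phi_\gamma'(1)|}{\kappa_i}\right)^{\frac{\gamma-1}2}\quad\text{if }\gamma\ne1,\qquad \rho_i=\tau\quad\text{if }\gamma=1 .
\end{equation}
Our purpose is to give a short proof of the main result of \cite{CYZ}, which is Theorem 1.3 there.

\begin{theorem}\label{thm2}
Let $\gamma\in(0,\infty)$, and let $\mathbf z_0$ be a non-degenerate critical point of $\mathcal W_k$. Then there is $\ep_0>0$ such that \eqref{1-1} has a family of solutions $(\psi_\ep,\mu_{\ep,1},\dots,\mu_{\ep,k})$, $0<\ep<\ep_0$, satisfying $(\mathbf A)$ and $(\mathbf B)$, with the following properties.
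\begin{itemize}
\item[(i)] It is unique. More precisely, for every $R_0>0$ there are $\ep_1,\delta_1>0$ such that, for $\ep<\ep_1$, no other solution of \eqref{1-1} and $(\mathbf B)$ has $\operatorname{diam}D_{\ep,i}\le R_0\ep$ and $D_{\ep,i}\subset B_{\delta_1}(z_{0,i})$ for all $i$.
\item[(ii)] Each $\partial D_{\ep,i}$ is a closed $C^1$ curve of the form
\[
\partial D_{\ep,i}=\left\{z_{\ep,i}+\ep\rho_i\left(1+O(\ep^2)\right)(\cos\theta,\sin\theta):\theta\in[0,2\pi)\right\},\quad z_{\ep,i}=z_{0,i}+O(\ep^2).
\]
\item[(iii)] The flux constants satisfy
\[
\mu_{\ep,i}=\frac{\kappa_i}{2\pi}\ln\frac1{\ep\rho_i}-\kappa_iH(z_{0,i},z_{0,i})+\sum_{j\ne i}\kappa_jG(z_{0,i},z_{0,j})+O(\ep^2).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The remainder in (iii) is $O(\ep^2|\ln\ep|)$ in \cite{CYZ}. We have also corrected three misprints in the statement given there. The factor $\ep^{-2}$ in $(\mathbf B)$ and the absolute value in \eqref{1-2} are omitted in that statement, although both are used in \cite[Section 2]{CYZ}. The term $\frac{\kappa_i}{2\pi}\ln\rho_i$ in (iii) is printed there with a plus sign. The minus sign agrees with \cite[(2.5), (2.7)]{CYZ} and with the radial solution in the unit disc, for which $\mu_{\ep,1}=\frac{\kappa_1}{2\pi}\ln\frac1{\ep\rho_1}$.
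\end{remark}

The proof in \cite{CYZ} builds an approximate solution, proves coercive estimates for the error, and improves the error and the free boundary together by a bootstrap. It then compares two solutions through local Pohozaev identities. The cases $\gamma<1$, $\gamma=1$ and $\gamma>1$ need separate treatment, and the non-degeneracy of the limiting profile is quoted from earlier work.

We proceed differently. Each vortex is rescaled about its center of vorticity, which gives an integral equation on a fixed disc. We impose this equation only \emph{modulo affine functions}, and add the condition that the total force on the vortex is zero. The discarded constant determines $\mu_{\ep,i}$, and the force condition makes the discarded linear part vanish. The resulting system contains no $\ln\ep$, it is $C^1$ up to $\ep=0$, and its derivative there is triangular and invertible. The $O(\ep^2)$ estimates are Taylor's formula. From outside we use only textbook facts: Sobolev embeddings, $L^p$ estimates, the maximum principle, the Fredholm alternative and the contraction principle.

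Several of the ingredients are known. The closest in method is the work of Wan \cite{W} and of Long, Wang and Zeng \cite{LWZ}, who desingularize non-degenerate point vortices by perturbing the vortex boundaries. In \cite{LWZ} the implicit function theorem yields patches, unique among small perturbations of discs, and Lipschitz vorticities, for which no uniqueness is claimed. Here the boundary is not an unknown. The blow-up in Section 2 is a shortened form of that in \cite{CYZ}. Lemma \ref{lem2-2} is a symmetry result of the type found in Fraenkel's book \cite[Chapter 4]{F}, proved by moving planes \cite{GNN} in integral form \cite{CLO}. Proposition \ref{prop3-2} is a version, with prescribed circulation, of the non-degeneracy results in \cite{FW,DY,CPY}. Its proof uses the familiar Perron--Frobenius and scaling arguments; compare \cite{Le,BJWW}. All of these statements are proved below.

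In Section 2 we identify the limiting profile and prove Theorem \ref{thm1}. Section 3 treats the linearization at this profile. Theorem \ref{thm2} is proved in Section 4. The Appendix contains the one estimate needed to handle the singularity of $f'$ when $\gamma<1$.

\section{The limiting profile and the location of vortices}

We write $B_r=B_r(0)$, and identify a radial function with its profile in $r=|y|$.

\begin{lemma}\label{lem2-1}
For each $i$ there is exactly one radial $w_i\in C^1(\R^2)$ with $-\Delta w_i=f(w_i)$ and $\int_{\R^2}f(w_i)=\kappa_i$. It satisfies $w_i'(r)<0$ for $r>0$, $w_i(\rho_i)=0$, and
\begin{equation}\label{2-1}
w_i=N*f(w_i)+\frac{\kappa_i}{2\pi}\ln\rho_i .
\end{equation}
\end{lemma}

\begin{proof}
For radial functions the equation reads $rw'(r)=-\int_0^rsf(w(s))ds$. Thus $w$ is nonincreasing, and $f(w)\not\equiv0$ requires $w(0)>0$. Given $w(0)>0$, there is a unique solution as long as $w>0$, because $f$ is smooth on $(0,\infty)$. Since $rw'$ is negative and nonincreasing for $r>0$, the solution reaches zero at a finite radius $\rho$. Beyond $\rho$ it is necessarily $\frac{\kappa}{2\pi}\ln\frac\rho r$, where $\kappa=\int f(w)$. Hence $w(0)$ determines $w$, and all these solutions arise from one of them by the scaling
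\[
w(y)\mapsto\lambda^2w(\lambda^{\gamma-1}y),\qquad\lambda>0 .
\]
The scaling multiplies $\kappa$ by $\lambda^2$, so exactly one solution has $\kappa=\kappa_i$.

If $\gamma\ne1$, then $\phi_\gamma(y)=\rho^{\frac2{\gamma-1}}w(\rho y)$, whence $2\pi|\phi_\gamma'(1)|=\rho^{\frac2{\gamma-1}}\kappa_i$. If $\gamma=1$, then $w$ is a positive Dirichlet eigenfunction of $B_\rho$ with eigenvalue $1$. In both cases $\rho=\rho_i$. Finally, $w_i-N*f(w_i)$ is radial and harmonic, hence constant, and $N*f(w_i)=\kappa_iN$ outside $B_{\rho_i}$. This gives \eqref{2-1}.
\end{proof}

For a unit vector $e$ and $\lambda\in\R$, let $\Sigma_\lambda=\{y:y\cdot e>\lambda\}$ and let $y^\lambda=y-2(y\cdot e-\lambda)e$ be the reflection of $y$ in $\partial\Sigma_\lambda$. Splitting the convolution over $\Sigma_\lambda$ and its mirror image gives, for compactly supported $g$,
\begin{equation}\label{2-2}
(N*g)(y^\lambda)-(N*g)(y)=\int_{\Sigma_\lambda}\Gamma_\lambda(y,y')\left(g(y'^\lambda)-g(y')\right)dy',
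\end{equation}
whenever the convolutions converge absolutely. The kernel
\[
\Gamma_\lambda(y,y')=\frac1{2\pi}\ln\frac{|y^\lambda-y'|}{|y-y'|}
\]
is symmetric and positive on $\Sigma_\lambda\times\Sigma_\lambda$.

\begin{lemma}\label{lem2-2}
Let $\omega$ be continuous and compactly supported, with $\int\omega=\kappa_i$ and $\int y\,\omega=0$. If $w=N*\omega+c$ for a constant $c$, and $\omega=f(w)$ in $\R^2$, then $w=w_i$.
\end{lemma}

\begin{proof}
Fix $e$, and let $\Lambda$ be the set of $\lambda>0$ such that $\omega(y^\lambda)\ge\omega(y)$ for all $y\in\Sigma_\lambda$. This set is closed in $(0,\infty)$ and contains all large $\lambda$. We claim that it is open. Since $w\in C^1$, the quotient
\[
Q(\lambda,y)=\frac{w(y^\lambda)-w(y)}{y\cdot e-\lambda}=-2\int_0^1\partial_ew\left(y+t(y^\lambda-y)\right)dt
\]
is continuous on $\R\times\R^2$. Let $\lambda\in\Lambda$. The center of mass of $\omega$ is not on $\partial\Sigma_\lambda$, so $\omega(y^\lambda)-\omega(y)$ does not vanish identically. By \eqref{2-2}, $Q(\lambda,\cdot)>0$ in $\Sigma_\lambda$. For $y\in\partial\Sigma_\lambda$, differentiating \eqref{2-2} gives
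\[
Q(\lambda,y)=\frac1\pi\int_{\Sigma_\lambda}\frac{y'\cdot e-\lambda}{|y-y'|^2}\left(\omega(y'^\lambda)-\omega(y')\right)dy'>0 .
\]
By compactness, $Q(\sigma,\cdot)>0$ on $\Sigma_\sigma\cap\operatorname{supp}\omega$ for all $\sigma$ near $\lambda$. As $f$ is nondecreasing, $\omega(y^\sigma)\ge\omega(y)$ on this set. The same inequality is trivial off $\operatorname{supp}\omega$. Thus $\sigma\in\Lambda$, which proves the claim.

It follows that $\Lambda=(0,\infty)$. Letting $\lambda\to0$, and using both $e$ and $-e$, we get $\omega(y^0)=\omega(y)$. Since $e$ is arbitrary, $\omega$ and $w$ are radial, and Lemma \ref{lem2-1} applies.
\end{proof}

The next identity expresses that a vortex exerts no net force on itself.

\begin{lemma}\label{lem2-3}
Let $B$ be a disc and $u,g\in C^1(\overline B)$. If $f(u)$ has compact support in $B$ and $u=N*f(u)+g$ in $B$, then $\int_Bf(u)\nabla g=0$.
\end{lemma}

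\begin{proof}
The integral $\int_Bf(u)\nabla u=\frac1{\gamma+1}\int_B\nabla(u_+^{\gamma+1})$ is zero. So is $\int_Bf(u)\nabla N*f(u)$, because $\nabla N$ is odd.
\end{proof}

We now rescale the problem. Put $K_{ii}=-H$, and $K_{ij}=G$ for $i\ne j$. Each $K_{ij}$ is smooth near $(z_{0,i},z_{0,j})$. With $\nabla_1$ denoting the gradient in the first variable, the symmetry of $G$ and $H$ gives
\begin{equation}\label{2-3}
\sum_{j=1}^k\kappa_i\kappa_j\nabla_1K_{ij}(x_i,x_j)=-\frac12\nabla_{x_i}\mathcal W_k(x_1,\dots,x_k).
\end{equation}
Given points $z_j$ near $z_{0,j}$, a small $\ep$, and densities $\omega_j$ of mass $\kappa_j$ supported in a fixed disc, define
\begin{equation}\label{2-4}
\psi(x)=\sum_{j=1}^k\int G(x,z_j+\ep y')\omega_j(y')dy',\qquad h_i(x)=\sum_{j=1}^k\int K_{ij}(x,z_j+\ep y')\omega_j(y')dy' .
\end{equation}
If $\omega_j\ge0$, every derivative of $h_i$ is bounded near $z_{0,i}$, uniformly in these data. For $\ep>0$ we have
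\begin{equation}\label{2-5}
\psi(z_i+\ep y)=\frac{\kappa_i}{2\pi}\ln\frac1\ep+(N*\omega_i)(y)+h_i(z_i+\ep y).
\end{equation}

Consider solutions of \eqref{1-1} satisfying $(\mathbf A)$ and $(\mathbf B)$ along a sequence $\ep\to0^+$. Suppressing $\ep$ in the notation, we set
\begin{equation}\label{2-6}
z_i=\frac1{\kappa_i\ep^2}\int_{D_{\ep,i}}xf(\psi_\ep-\mu_{\ep,i})dx,\qquad u_i(y)=\psi_\ep(z_i+\ep y)-\mu_{\ep,i},
\end{equation}
and we let $\omega_i(y)=f(u_i(y))$ if $z_i+\ep y\in B_\delta(z_{0,i})$, and $\omega_i(y)=0$ otherwise. The point $z_i$ lies in the convex hull of $D_{\ep,i}$. Therefore $z_i\to z_{0,i}$ and
\begin{equation}\label{2-7}
\operatorname{supp}\omega_i\subset\overline{B_{R_0}},\qquad\int\omega_i=\kappa_i,\qquad\int y\,\omega_i=0 .
\end{equation}
Moreover $\psi_\ep$ is the function $\psi$ in \eqref{2-4}. On any fixed disc $B_L$ with $L>R_0$ we have $\omega_i=f(u_i)$ for small $\ep$. So \eqref{2-5} and Lemma \ref{lem2-3} give
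\begin{equation}\label{2-8}
\int\omega_i(y)\nabla h_i(z_i+\ep y)dy=0 .
\end{equation}

\begin{proposition}\label{prop2-4}
As $\ep\to0^+$, $u_i\to w_i$ in $C^1_{\rm loc}(\R^2)$.
\end{proposition}

\begin{proof}
Fix $L>R_0$. By \eqref{2-5}, there are constants $c_i$, depending on $\ep$ but not on $L$, such that
\[
u_i=N*\omega_i+c_i+O(\ep)\quad\text{in }C^1(\overline{B_L}).
\]
On $\partial B_L$ we have $u_i\le0$ and $|N*\omega_i|\le C$, so $c_i\le C$. Hence $\omega_i\le(|N*\omega_i|+C)^\gamma$. Since $\omega_i$ is bounded in $L^1$, Young's inequality bounds $N*\omega_i$ in $L^p(B_L)$ for every $p<\infty$. Thus $\omega_i$ is bounded in $L^4$, and $N*\omega_i$ is bounded in $W^{2,4}(B_L)\subset C^{1,1/2}(\overline{B_L})$. As $u_i$ is positive somewhere in $B_L$, also $c_i\ge-C$.

Every subsequence therefore has a further subsequence along which $c_i\to c$ and $u_i\to w$ in $C^1_{\rm loc}(\R^2)$. The limit satisfies $w=N*f(w)+c$, and $f(w)$ inherits \eqref{2-7}. Lemma \ref{lem2-2} gives $w=w_i$.
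\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}:} Let $\ep\to0$ in \eqref{2-8}, and use \eqref{2-7} and \eqref{2-3}.\qed

\section{The linearized problem}

From now on we fix $R>\max_i\rho_i$ and write $B=B_R$. Densities on $B$ are extended by zero in convolutions. Let $X=C^1(\overline B)$, and let $Y$ be the closure of $C(\overline B)$ in the Banach space of measurable functions with finite norm
\[
\|g\|_Y=\sup_{x\in\overline B}\int_B\frac{|g(y)|}{|x-y|}dy .
\]
Directly from the definition,
\begin{equation}\label{3-1}
\|g\|_{L^1(B)}+\|N*g\|_X\le C\|g\|_Y,\qquad\|gv\|_Y\le\|g\|_Y\|v\|_{L^\infty}\quad(g\in Y,\ v\in X).
\end{equation}
In this section we drop the index $i$ from $w_i$, $\rho_i$ and $\kappa_i$. We set $f'(t)=0$ for $t\le0$.

\begin{lemma}\label{lem3-1}
There is a neighborhood $\mathcal U$ of $w$ in $X$ on which $f'(u)\in Y$, and the map $u\mapsto f(u)$ is of class $C^1$ from $\mathcal U$ to $Y$, with derivative $v\mapsto f'(u)v$.
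\end{lemma}

This is clear for $\gamma>1$. A proof for all $\gamma$ is given in the Appendix.

Put $V=f'(w)$. This function is radial, smooth and positive in $B_\rho$, and zero elsewhere. Let $\mathcal A\subset X$ be the three-dimensional space of affine functions, and denote by $[v]$ the class of $v$ in $X/\mathcal A$.

\begin{proposition}\label{prop3-2}
The operator
\[
\mathbb Lv=\left([v-N*(Vv)],\ \int_BVv,\ \int_By\,Vv\right)
\]
is an isomorphism from $X$ onto $(X/\mathcal A)\times\R\times\R^2$.
\end{proposition}

\begin{proof}
The map $v\mapsto([v],0,0)$ has kernel and cokernel of dimension three. By \eqref{3-1} and the compactness of $X\subset C(\overline B)$, the operator $\mathbb L$ is a compact perturbation of this map. So $\mathbb L$ is Fredholm of index zero, and it suffices to prove injectivity. Let $\mathbb Lv=0$, so that
\[
v=N*(Vv)+c+b\cdot y\quad\text{in }B
\]
for some $c\in\R$ and $b\in\R^2$.

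We first show that $b=0$ and $v$ is radial. Fix a unit vector $e$. On the half disc $S=\Sigma_0\cap B_\rho$ consider the finite measure $d\nu=Vdy$, and define
\[
Tg(y)=\int_S\Gamma_0(y,y')g(y')d\nu(y') .
\]
Since $V\in Y$, the operator $T$ preserves boundedness, and it is symmetric with respect to $\nu$. Put $p=-\partial_ew$ and $\tilde v(y)=v(y)-v(y^0)$. The function $p$ is odd under the reflection and positive in $\Sigma_0$. As $f(w)\in W^{1,1}(\R^2)$, differentiating \eqref{2-1} gives $p=N*(Vp)$. Hence, by \eqref{2-2},
\[
p=Tp,\qquad\tilde v=T\tilde v+2(b\cdot e)(y\cdot e)\qquad\text{in }\Sigma_0\cap B .
\]
Integrating the second identity against $p\,d\nu$ gives $b\cdot e=0$. Consequently $|\tilde v|=|T\tilde v|\le T|\tilde v|$. The two sides have the same integral against $p\,d\nu$, so equality holds almost everywhere in $S$. Since $\Gamma_0>0$, the function $\tilde v$ does not change sign in $S$. But
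\[
\int_S(y\cdot e)\tilde v\,d\nu=\int_B(y\cdot e)Vv\,dy=0 .
\]
Thus $\tilde v=0$ in $S$, and then $\tilde v=T\tilde v=0$ in $\Sigma_0\cap B$. As $e$ is arbitrary, $b=0$ and $v$ is radial.

Now let $Z=2w+(\gamma-1)y\cdot\nabla w$, the derivative at $\lambda=1$ of the scaling in Lemma \ref{lem2-1}. Then $-\Delta Z=VZ$ and $-\Delta v=Vv$ in $B_\rho$, and $Z(0)>0$. A radial $C^1$ solution of this equation is determined by its value at the origin, so $v=tZ$ in $B_\rho$ for some $t\in\R$. Since
\[
\int_BVZ=\int_B\big(2\gamma f(w)+(\gamma-1)y\cdot\nabla f(w)\big)=2\gamma\kappa-2(\gamma-1)\kappa=2\kappa\neq0,
\]
the condition $\int_BVv=0$ forces $t=0$. Therefore $Vv=0$ and $v=c$ in $B$. As $v$ vanishes in $B_\rho$, we conclude that $v=0$.
\end{proof}

\section{The proof of existence and uniqueness}

Let $\mathbf w=(w_1,\dots,w_k)$. For $(\ep,\mathbf u,\mathbf z)$ near $(0,\mathbf w,\mathbf z_0)$ in $\R\times X^k\times\R^{2k}$, define $h_i$ by the formula in \eqref{2-4} with $\omega_j=\mathbf 1_Bf(u_j)$. Set $\mathcal F=(\mathcal F_1,\dots,\mathcal F_k)$, where
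\[
\mathcal F_i(\ep,\mathbf u,\mathbf z)=
\begin{pmatrix}
\big[u_i-N*f(u_i)-h_i(z_i+\ep\,\cdot)\big]\\[3pt]
\int_Bf(u_i)dy-\kappa_i\\[3pt]
\int_By\,f(u_i)dy\\[3pt]
\int_Bf(u_i)\nabla h_i(z_i+\ep y)dy
\end{pmatrix}
\in(X/\mathcal A)\times\R\times\R^2\times\R^2 .
\]

\begin{proposition}\label{prop4-1}
Let $\mathbf z_0$ be a non-degenerate critical point of $\mathcal W_k$. There is a neighborhood $\mathcal O$ of $(\mathbf w,\mathbf z_0)$ in which, for every small $\ep$, the map $\mathcal F(\ep,\cdot,\cdot)$ has exactly one zero $(\mathbf u_\ep,\mathbf z_\ep)$. Moreover,
\begin{equation}\label{4-1}
\|\mathbf u_\ep-\mathbf w\|_{X^k}+|\mathbf z_\ep-\mathbf z_0|=O(\ep^2).
\end{equation}
\end{proposition}

\begin{proof}
The kernels $K_{ij}(z_i+\ep y,z_j+\ep y')$ and $\nabla_1K_{ij}(z_i+\ep y,z_j+\ep y')$, regarded as elements of $C^1(\overline B\times\overline B)$, depend smoothly on $(\ep,\mathbf z)$. So $\mathcal F$ is of class $C^1$, by Lemma \ref{lem3-1} and \eqref{3-1}.

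At $\ep=0$ the term $h_i(z_i+\ep\,\cdot)$ is constant and drops out. The first three components of $\mathcal F_i$ then depend on $u_i$ alone, and their derivative at $w_i$ is the isomorphism of Proposition \ref{prop3-2}. By \eqref{2-3}, the fourth components at $(0,\mathbf w,\mathbf z)$ form the vector $-\frac12\nabla\mathcal W_k(\mathbf z)$, whose derivative at $\mathbf z_0$ is invertible. Thus $\mathcal D=D_{(\mathbf u,\mathbf z)}\mathcal F(0,\mathbf w,\mathbf z_0)$ is block triangular and invertible.

Next, we have
\begin{equation}\label{4-2}
\mathcal F(\ep,\mathbf w,\mathbf z_0)=O(\ep^2).
\end{equation}
Indeed, $w_i-N*f(w_i)$ is constant, and $h_i(z_{0,i}+\ep\,\cdot)$ differs from an affine function by $O(\ep^2)$ in $X$. The second and third components vanish. The fourth is
\[
\sum_{j=1}^k\int_B\int_Bf(w_i(y))f(w_j(y'))\nabla_1K_{ij}(z_{0,i}+\ep y,z_{0,j}+\ep y')dy\,dy' .
\]
In its Taylor expansion in $\ep$, the constant term is $-\frac12\nabla_{x_i}\mathcal W_k(\mathbf z_0)=0$, and the linear term vanishes because $\int_By\,f(w_j)=0$ for all $j$.

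We conclude as in the implicit function theorem. On a small closed ball $\mathcal O$ centered at $(\mathbf w,\mathbf z_0)$, the map $\xi\mapsto\xi-\mathcal D^{-1}\mathcal F(\ep,\xi)$ has Lipschitz constant at most $\frac12$ for all small $\ep$. By \eqref{4-2} it moves the center by $O(\ep^2)$, so it maps $\mathcal O$ into itself. Its unique fixed point lies within $O(\ep^2)$ of the center.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}:}

\emph{Existence and (iii).} Let $\ep>0$ be small, and write $u_i$, $z_i$ for the components of $(\mathbf u_\ep,\mathbf z_\ep)$. By \eqref{4-1}, $u_i<0$ on $\partial B$. The first component of $\mathcal F_i=0$ says that
\[
u_i=N*f(u_i)+h_i(z_i+\ep y)+c_i+b_i\cdot y\quad\text{in }\overline B
\]
for some $c_i\in\R$ and $b_i\in\R^2$. Lemma \ref{lem2-3} gives
\[
\ep\int_Bf(u_i)\nabla h_i(z_i+\ep y)dy+\kappa_ib_i=0,
\]
so $b_i=0$ by the fourth component. Define $\psi_\ep$ by \eqref{2-4} with $\omega_j=\mathbf 1_Bf(u_j)$, and set $\mu_{\ep,i}=\frac{\kappa_i}{2\pi}\ln\frac1\ep-c_i$. Then \eqref{2-5} becomes
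\begin{equation}\label{4-3}
\psi_\ep(z_i+\ep y)-\mu_{\ep,i}=u_i(y),\qquad y\in\overline B .
\end{equation}
Using \eqref{4-1}, \eqref{2-1} and $\int_By\,f(u_j)=0$, we find
\[
c_i=u_i(0)-(N*f(u_i))(0)-h_i(z_i)=\frac{\kappa_i}{2\pi}\ln\rho_i-\sum_{j=1}^k\kappa_jK_{ij}(z_{0,i},z_{0,j})+O(\ep^2).
\]
This is (iii), and in particular $\mu_{\ep,i}\to+\infty$.

The function $\psi_\ep$ is harmonic in $B_\delta(z_{0,i})\setminus\overline{B_{\ep R}(z_i)}$. It is less than $\mu_{\ep,i}$ on the inner circle by \eqref{4-3}, and on the outer circle because it is bounded there uniformly in $\ep$. By the maximum principle, $\psi_\ep<\mu_{\ep,i}$ throughout this region. Together with \eqref{4-3}, this shows that $\psi_\ep$ solves \eqref{1-1} and that
\[
D_{\ep,i}=z_i+\ep\{y\in B:u_i(y)>0\}.
\]
Conditions $(\mathbf A)$ and $(\mathbf B)$ follow.

\emph{Proof of (ii).} Recall that $w_i'<0$ for $r>0$ and $w_i(\rho_i)=0$. By \eqref{4-1}, $u_i$ has exactly one zero on each radius of $B$. This zero lies at $r=\rho_i+O(\ep^2)$, uniformly in the angle, and $\partial_ru_i<0$ there. It is therefore a $C^1$ function of the angle. This proves (ii) with $z_{\ep,i}=z_i$.

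\emph{Proof of (i).} Suppose that (i) fails for some $R_0$. Then along a sequence $\ep\to0^+$ there are solutions satisfying $(\mathbf A)$ and $(\mathbf B)$ that differ from those just constructed. Associate $\mathbf z$, $\mathbf u$ and $\omega_i$ with them as in \eqref{2-6}. By Proposition \ref{prop2-4}, $(\mathbf u|_{\overline B},\mathbf z)\in\mathcal O$ for small $\ep$. Since $w_i\le w_i(R)<0$ outside $B$ and $\operatorname{supp}\omega_i\subset\overline{B_{R_0}}$, the same proposition gives $\omega_i=\mathbf 1_Bf(u_i)$ for small $\ep$.

Now \eqref{2-5}, \eqref{2-7} and \eqref{2-8} say that $\mathcal F(\ep,\mathbf u|_{\overline B},\mathbf z)=0$. By Proposition \ref{prop4-1}, $(\mathbf u|_{\overline B},\mathbf z)=(\mathbf u_\ep,\mathbf z_\ep)$. This pair determines the stream function through \eqref{2-4}, and the flux constants through $\mu_{\ep,i}=\psi_\ep(z_i)-u_i(0)$. The two solutions therefore coincide, a contradiction.\qed

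\appendix

\section{An estimate near the free boundary}

\noindent{\bf Proof of Lemma \ref{lem3-1}:} Since $w(0)>0$ and $w'<0$ for $r>0$, there are $\eta_0,\sigma>0$ and a neighborhood $\mathcal U$ of $w$ in $X$ such that every $u\in\mathcal U$ satisfies
\[
u(0)>\eta_0,\qquad\partial_ru\le-\sigma\quad\text{wherever }|u|<\eta_0 .
\]
In particular, on each radius of $B$ the function $u$ takes every value in $(0,\eta_0)$ at most once. We claim that
\begin{equation}\label{A-1}
\big\|f'(u)\mathbf 1_{\{0<u<\eta\}}\big\|_Y\le C\eta^{\frac{\gamma^2}{1+\gamma}}\qquad\text{for all }u\in\mathcal U,\ 0<\eta<\eta_0 .
\end{equation}
Let $q=1+\gamma$, let $q'$ be the conjugate exponent, and put $a=\frac1{2q'}$. Fix $x\in\overline B$, and use polar coordinates $(r,\theta)$ for $y$ in which $x$ lies on the ray $\theta=0$. Then $|x-y|\ge r|\sin\theta|$ and $|x-y|\ge\big|r-|x|\big|$, so
\[
\frac r{|x-y|}\le R^a|\sin\theta|^{a-1}\big|r-|x|\big|^{-a}.
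\]
The last factor is bounded in $L^{q'}(0,R)$, uniformly in $x$. H\"older's inequality in $r$ and the substitution $t=u(r,\theta)$ give
\[
\int_{\{0<u<\eta\}}\frac{f'(u)}{|x-y|}dy\le C\int_0^{2\pi}|\sin\theta|^{a-1}d\theta\,\left(\frac1\sigma\int_0^\eta f'(t)^qdt\right)^{\frac1q}.
\]
Since $f'(t)^q=\gamma^qt^{\gamma^2-1}$, this proves \eqref{A-1}.

Define $f_\eta\in C^1(\R)$ by $f_\eta(0)=0$ and $f_\eta'(t)=f'(t)\min\{1,t_+/\eta\}$. Then
\[
0\le f-f_\eta\le\eta^\gamma,\qquad0\le f'-f_\eta'\le f'\mathbf 1_{(0,\eta)} .
\]
The map $u\mapsto f_\eta(u)$ is of class $C^1$ from $X$ to $C(\overline B)\subset Y$, with derivative $v\mapsto f_\eta'(u)v$. By \eqref{A-1}, $f_\eta(u)\to f(u)$ and $f_\eta'(u)\to f'(u)$ in the norm of $Y$ as $\eta\to0$, uniformly for $u\in\mathcal U$. Hence $f'(u)\in Y$. By \eqref{3-1} these maps converge uniformly on $\mathcal U$ together with their derivatives, so the limit is of class $C^1$ and has the stated derivative.\qed

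\end{document}
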